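\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\muu}{\boldsymbol\mu}
\newcommand{\ee}{\mathbf e}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\parag}[2]{\par\medskip\noindent\textbf{(#1) #2}\ }
\newenvironment{stm}[2]{\parag{#1}{#2}\itshape}{\par\smallskip}

\title{On conic bundles with canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study germs of threefold conic bundles with canonical singularities over a singular point $\CC^2/G$. Unless this point is of type $A_2$, the germ is the quotient by $G$ of a family of plane conics or of an intersection of two quadrics in $\PP(1,1,1,2)\times\CC^2$. Mori and Prokhorov proved this for terminal singularities. We show that it fails over $A_2$. We list all germs whose base is not Du Val of type $A$ or $D$. We also determine exactly which singularities occur on the base, both for canonical and for isolated canonical singularities of the total space.
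\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mori and Prokhorov classified the germs of $\QQ$-conic bundles over a singular point of a surface, first for an irreducible central fiber \cite[(1.2)]{MP08a} and then in general \cite{MP08b}. Their threefolds are terminal. Here we allow canonical singularities, isolated or not, and any number of components in the fiber.

\parag{1.1}{Definition.}
A \emph{canonical conic bundle} is a projective morphism $f\colon X\to Z$ from a complex algebraic threefold to a normal surface such that
\begin{enumerate}
\item $X$ has canonical singularities,
\item $f_*\OO_X=\OO_Z$ and every fiber is a curve,
\item $-K_X$ is $f$-ample.
\end{enumerate}
Its \emph{germ} over $o\in Z$ is the analytic germ along $C=f^{-1}(o)_{\rm red}$.

We have $(Z,o)=Z'/G$, where $Z'=(\CC^2_{u,v},0)$ and $G\subset GL_2(\CC)$ is finite and acts freely outside the origin. Normalized base change gives a germ $f'\colon(X',C')\to Z'$ with $X=X'/G$; see (2.1). We put $\mm=(u,v)$.

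In every case of \cite{MP08a,MP08b} with $G\ne1$, the index of $X'$ is at most two. Our first result says exactly over which singular bases this remains true.

\begin{stm}{1.2}{Theorem.}
Let $f\colon(X,C)\to(Z,o)$ be a canonical conic bundle germ. Assume that $(Z,o)$ is singular and not of type $A_2$. Then $2K_{X'}$ is Cartier, and one of the following holds, with $G$ acting linearly on the coordinates.

\smallskip\noindent
{\bf (1.2.1)} $X'$ is a flat family of conics in $\PP^2\times Z'$.

\smallskip\noindent
{\bf (1.2.2)} $X'$ is given in $\PP(1,1,1,2)_{y_1,\dots,y_4}\times Z'$ by
\[
q_i(y_1,y_2,y_3)=h_i(u,v)\,y_4+\psi_i(y_1,y_2,y_3;u,v),\qquad i=1,2.
\]
Here $q_1,q_2$ are coprime quadratic forms, the ideal $(h_1,h_2)$ is $\mm$-primary, and the $\psi_i$ are quadratic forms with coefficients in $\mm$.

\smallskip\noindent
Over a point of type $A_2$ there is a canonical conic bundle germ for which $2K_{X'}$ is not Cartier.
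\end{stm}

In the terminal case the base has only singularities of type $A$ \cite[(1.2.7)]{MP08a}, as Iskovskikh had conjectured. In the canonical case Han, Jiang and Luo proved that the base is $\frac12$-lc \cite[Th.~1.4]{HJL22}; see \cite{Che22} for the $\epsilon$-lc version. They asked for a local classification when the base is strictly $\frac12$-lc, or merely singular \cite[Question~1.12]{HJL22}. They also left open whether the value $\frac12$ is attained when $X$ has isolated singularities \cite[Ex.~1.3]{HJL22}.

We name three series of quotient singularities. A chain $[b_1,\dots,b_s]$ records the negatives of the self-intersection numbers on the minimal resolution.
\begin{itemize}
\item[$L_m$:] $\frac1m(-2,1)$ with $m\ge3$ odd, that is, $[3,2,\dots,2]$.
\item[$K_n$:] $\frac1{4n}(1,2n-1)$ with $n\ge1$, that is, $[4]$ or $[3,2,\dots,2,3]$.
\item[$M_n$:] the chain $[3,2,\dots,2]$ of length $n\ge1$, with two more $(-2)$-curves attached to its last curve. Thus $M_1=[2,3,2]$.
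\end{itemize}

\begin{stm}{1.3}{Theorem.}
Let $f\colon(X,C)\to(Z,o)$ be a canonical conic bundle germ. Assume that $(Z,o)$ is singular and not Du Val of type $A$ or $D$. Then one of the following holds.

\smallskip\noindent
{\bf (1.3.1)} $(Z,o)$ is of type $L_m$ and
\[
X'=\{y_1^2=uy_2^2+b(u,v)y_2y_3+c(u,v)y_3^2\}\subset\PP^2\times Z',\qquad b^2\ne4uc.
\]
The group $\muu_m$ acts on $(u,v;y_1,y_2,y_3)$ with weights $(-2,1;-1,0,l)$ for some $l$, and the equation is semi-invariant.

\smallskip\noindent
{\bf (1.3.2)} $(Z,o)$ is of type $K_n$ or $M_n$, $X'=\PP^1\times Z'$, and $g\in G$ acts on $\PP^1$ by $x\mapsto\det(g)\,x$.

\smallskip\noindent
{\bf (1.3.3)} $(Z,o)$ is of type $K_n$ and $X'=\{y_1y_2=\psi(u,v)y_3^2\}$ with $0\ne\psi\in\mm$. A generator of $\muu_{4n}$ acts by
\[
(u,v;y_1,y_2,y_3)\longmapsto(\varepsilon u,\varepsilon^{2n-1}v;\ y_2,\lambda y_1,y_3),\qquad \psi\longmapsto\lambda\psi,
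\]
where $\varepsilon=e^{2\pi i/4n}$ and $\lambda^{2n}=1$.

\smallskip\noindent
{\bf (1.3.4)} $(Z,o)$ is of type $E_6$, $E_7$ or $E_8$, and $X'$ is a $G$-equivariant family of plane conics with smooth general fiber and reduced central fiber.

\smallskip\noindent
Conversely, all these quotients have canonical singularities.
\end{stm}

The strictly $\frac12$-lc bases are $K_n$ and $M_n$. So (1.3.2) and (1.3.3) answer the first part of the question of Han, Jiang and Luo for morphisms with one-dimensional fibers. The toric member $b=1$, $c=0$ of (1.3.1) appears in \cite[\S1]{MP08a}, and (1.3.2) over $K_n$ is \cite[Ex.~1.3]{HJL22}.

\begin{stm}{1.4}{Theorem.}
Let $(Z,o)$ be a singular surface germ.
\begin{enumerate}
\item It is the base of a canonical conic bundle germ if and only if it is $\frac12$-lc, that is, of type $A$, $D$, $E$, $L$, $K$ or $M$.
\item It is the base of such a germ with isolated singularities if and only if it is of type $A$, $D$, $L$ or $K$.
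\end{enumerate}
\end{stm}

In particular, the value $\frac12$ is attained with isolated singularities. We also recover \cite[(1.2.7)]{MP08a} without using the classification given there; see (6.5).

Two things are not done here. Over $A_2$ we do not describe all germs; we only show that the $G$-fixed points of $X'$ have index at most three (5.4). Over the other points of types $A$ and $D$, Theorem (1.2) gives the equations, but we do not list all actions with canonical quotient.

\parag{1.5}{Comments on the approach.}
The proofs in \cite{MP08a} rest on the local theory of \cite{Mor88}, which requires terminal singularities. We bound the index of $X'$ directly. If $|G|$ is even, we show that the preimage of a general line in $Z'$ is semi-log canonical, and we use its symmetry. Such surfaces are also used in \cite[\S11]{MP08a}. If $|G|$ is odd, we apply the holomorphic Lefschetz formula on a terminal model, where all local terms turn out to be nonnegative. This is close to the use of Riemann--Roch for torsion divisors, as in \cite[Prop.~2.9]{Pro10}. The passage from the index to the equations adapts \cite[\S12]{MP08a}.

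\section{Preliminaries}

\parag{2.1}{}
A general hyperplane section of $X$ is Du Val and finite over $(Z,o)$. Hence $(Z,o)=Z'/G$ is a quotient singularity, as in \cite[(2.4)]{MP08a}. Let $X'$ be the normalization of $X\times_ZZ'$. The cover $X'\to X$ is \'etale outside the curve $C$. Therefore $X'/G_1\to Z'/G_1$ is a canonical conic bundle germ for every subgroup $G_1\subset G$. In statements about $X'$ we may thus replace $G$ by a subgroup.

The threefold $X'$ is Cohen--Macaulay, and it is Gorenstein outside a finite set. The morphism $f'$ is flat, and $R^1f'_*\OO_{X'}=0$ by Kawamata--Viehweg vanishing. We use the standard consequences \cite[\S1]{Mor88}. The scheme fiber $\Gamma=f'^{-1}(0)$ has $H^0(\OO_\Gamma)=\CC$ and $-K_{X'}\cdot\Gamma=2$. The curve $C'$ is a tree of smooth rational curves. The group $\operatorname{Pic}X'=H^2(C',\ZZ)$ has a basis of \emph{slices}, that is, Cartier divisors which meet $C'$ once, transversally, at a general point of a component. Hence nef line bundles are generated by global sections.

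\parag{2.2}{}
Put $\ee(s)=e^{2\pi is}$, and let $\{s\}$ be the fractional part of $s$. If $g^*x=\ee(s)x$, we call $s\bmod\ZZ$ the \emph{weight} of $x$ for $g$. The \emph{age} of a linear map of finite order is the sum of the fractional parts of its weights. The next lemma is Reid's inequality \cite[4.6]{Rei87}. We need it in codimension two as well.

\begin{stm}{2.2.1}{Lemma.}
Let $g$ act diagonally on $\CC^N$, with finite order. Let $0\in V\subset\CC^N$ be a normal threefold which is a complete intersection of at most two semi-invariants $\phi_j$. Assume that $\langle g\rangle$ acts on $V$ freely in codimension one and that $V/\langle g\rangle$ is canonical. Let $w_i\ge0$ represent the weights of the coordinates $x_i$. Assume that $\{x_i=0 \text{ whenever } w_i>0\}$ meets $V$ in dimension $\le1$. Then
\[
\textstyle\sum w_i-\sum w(\phi_j)\ge1,
\]
where $w(\phi_j)$ is the weighted order of $\phi_j$.
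\end{stm}

\begin{proof}
Let $a$ be the left side. We may assume that $w$ is primitive. Let $E$ be the exceptional divisor of the toric blowup of $\CC^N/\langle g\rangle$ defined by $w$. The proper transforms $V_j$ of the divisors $\phi_j=0$ do not contain $E$, so they intersect properly. The boundary $\sum V_j+(1-a)E$ is the crepant pullback of the sum of these divisors. The proper transform of $V/\langle g\rangle$ meets $E$ in an exceptional divisor. Since the different is effective, adjunction shows that this divisor has negative discrepancy if $a<1$.
\end{proof}

\begin{stm}{2.3}{Lemma.}
Let $P\in C'$ be a point of index $r$. Let $B$ be the closure of a connected component of $C'\setminus\{P\}$, and let $\Gamma_B$ be the part of the cycle $\Gamma$ supported on $B$. Then $-rK_{X'}\cdot\Gamma_B$ is a positive integer.
\end{stm}

\begin{proof}
At each non-Gorenstein point other than $P$, take a general local member of $|-rK_{X'}|$. Then $-rK_{X'}$ is linearly equivalent to the sum of these divisors and an integral combination of slices. Each divisor $D$ which occurs meets $C'$ in a single point, different from $P$. So $D\cdot\Gamma_B$ is either $0$ or $D\cdot\Gamma$, and the latter is the degree of the finite map $D\to Z'$.
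\end{proof}

\begin{stm}{2.4}{Lemma \textmd{(cf.\ \cite[1.12, 6.2]{Mor88})}.}
Let $g\in G$ preserve a component $C_0\subset C'$. Then no $\langle g\rangle$-orbit in $C_0$ contains three points of index $r\ge3$.
\end{stm}

\begin{proof}
Let $Q_1,Q_2,Q_3$ be such points, and let $U$ be the germ of $X'$ along $C_0$. It has a $K$-negative contraction with central fiber $C_0$, defined by slices of the other components. So $\operatorname{Pic}U=\ZZ$.

Take a general local anticanonical divisor $D_1$ at $Q_1$, and let $D_2,D_3$ be its translates at $Q_2,Q_3$. The classes $D_1-D_2$ and $D_1-D_3$ have degree zero on $C_0$, so they generate a group $(\ZZ/r)^2$. The associated cover $\tilde U\to U$ has degree $r^2$, is \'etale away from the $Q_i$, and has $r$ points over each $Q_i$. Hence the preimage of $C_0$ has Euler characteristic $3r-r^2\le0$. But the vanishing theorem applies to $\tilde U$ and shows that this preimage is a disjoint union of trees of rational curves. This is a contradiction.
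\end{proof}

\section{Conic bundles of index at most two}

\begin{stm}{3.1}{Proposition \textmd{(cf.\ \cite[(12.1)]{MP08a})}.}
If $2K_{X'}$ is Cartier, then $X'$ is as in {\rm(1.2.1)} or {\rm(1.2.2)}, according as its index is one or two.
\end{stm}

\begin{proof}
Write $K=K_{X'}$ and $R=\bigoplus_{n\ge0}R_n$, where $R_n=H^0(-nK)$. The total space of $K$ is klt with trivial canonical class, and it maps properly and birationally onto $\operatorname{Spec}R$. So $R$ is Gorenstein, and $R_n$ is free of rank $2n+1$ over $\OO_{Z'}$.

If $K$ is Cartier, choose $s_1,s_1'\in R_1$ without common zeros. Then $R/(u,v,s_1,s_1')$ has Hilbert series $1+t$. This gives (1.2.1).

Assume that the index is two. For a component $C_i\subset C'$, let $\mathcal L_i$ be $\omega_{X'}\otimes\OO_{C_i}$ modulo torsion. We claim that $\deg\mathcal L_i\ge-1$ (cf.\ \cite[(4.4.1)]{MP08a}). Otherwise there is a nonzero map
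\[
\omega_\Gamma=\omega_{X'}\otimes\OO_\Gamma\longrightarrow\mathcal L_i\longrightarrow\omega_{C_i}\subset\omega_\Gamma .
\]
It is an isomorphism, because $\operatorname{End}\omega_\Gamma=H^0(\OO_\Gamma)=\CC$. Then $\Gamma=C_i$ and $X'$ is smooth, a contradiction.

At each point $P$ of index two, let $D_P$ be the divisor of a general local section of $\omega_{X'}$. The line bundle $\OO(K-\sum D_P)$ maps onto $\mathcal L_i$. Hence
\[
\textstyle -K\cdot C_i+\sum D_P\cdot C_i=-\deg\mathcal L_i=1 .
\]
All terms lie in $\frac12\ZZ_{\ge0}$ and the first is positive. So the Cartier divisor $-K-\sum D_P$ is nef, and it is equivalent to a sum of slices. We obtain $s_1\in R_1$ with finitely many zeros on $C'$. As $|-2K|$ is free, some $s_2\in R_2$ has no zero in common with $s_1$.

The ring $R/(u,v,s_1,s_2)$ is Gorenstein with Hilbert series $(1+t)^2$. So it is the quotient of $\CC[y_1,y_2]$ by two quadrics. Thus $R$ is generated over $\OO_{Z'}$ by $y_1$, $y_2$, $y_3=s_1$, $y_4=s_2$, with two relations of degree two. Modulo $\mm$ the relations do not involve $y_4$, since $K$ is not Cartier. The forms $q_i$ are coprime because $\Gamma$ is a curve. The ideal $(h_1,h_2)$ is $\mm$-primary because the non-Gorenstein locus is finite.

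Finally, by complete reducibility we may rechoose the generators and the relations so that they span representations of $G$.
\end{proof}

\parag{3.1.1}{Remark.}
In (1.2.2) one of $h_1,h_2$ has order at most two. Otherwise (2.2.1), in the chart $y_4=1$ with weights $(\frac32,\frac32,\frac32,1,1)$ on $(y_1,y_2,y_3,u,v)$, would give $\frac{13}2-6\ge1$.

\section{Hyperplane sections and the case where $|G|$ is even}

\parag{4.1}{Notation.}
Let $G=\muu_m$ act on $(u,v)$ with weights $\frac1m(1,k)$, where $0<k<m$. Let $H\subset X'$ be the invariant Cartier divisor $v=\lambda u^k$, with $\lambda$ general. It is a Cohen--Macaulay surface over the $u$-disc, and its fibers for $u\ne0$ are smooth. Let $H^\nu$ be its normalization and $N$ the conductor divisor.

Fix $n\ge2$ such that $|-nK_X|$ is free, and let $nB$ be the pullback to $H^\nu$ of a general member. Thus $B$ meets the reduced central fiber transversally at general points. A divisor $D$ over $H^\nu$ is called \emph{vertical} if $\ord_Du>0$. We write $a(D)$ for its log discrepancy with respect to $(H^\nu,N+B)$.

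\begin{stm}{4.1.1}{Lemma.}
If $G$ fixes $D$ pointwise and $\ord_Du=1$, then $a(D)\ge m-k$.
\end{stm}

\begin{proof}
By the log order of an $n$-canonical form along a divisor we mean $1+\frac1n\ord$. Under a finite cover it is multiplied by the ramification index.

Let $\Omega$ be an $n$-canonical form on $X$ whose divisor is minus the chosen member of $|-nK_X|$. Take a resolution of $X$ on which the invariant function $v/u^k$ is a morphism to $\PP^1$. Its fiber over $\lambda$ is a smooth model of $H/G$. Since $X$ is canonical, the residue of $\Omega/(v/u^k-\lambda)^n$ on this fiber has only a simple pole, along a smooth horizontal curve. So its log order along any vertical divisor is at least one.

The pullback of this residue to $H$ is $u^{kn}\operatorname{Res}\bigl(\Omega/(v-\lambda u^k)^n\bigr)$. Its log order along $D$ is $k+a(D)$, and the ramification index of $D$ is $m$.
\end{proof}

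\parag{4.1.2}{}
Consider the $G$-equivariant $\PP^1$-bundles $S_0$ over the disc which are bimeromorphic to $H$. They exist because the general fiber of $H/G$ is $\PP^1$. Let $F_0$ be the central fiber and put $a_0=a(F_0)\in\frac1n\ZZ$. The crepant boundary on $S_0$ is $B_0+(1-a_0)F_0$, where $B_0\ge0$ is horizontal and $B_0\cdot F_0=2$.

Choose a fiber coordinate $y$ of weight $c/m$, with $0\le c<m$. Let $D_+$ and $D_-$ be the monomial divisors with $\ord(u,y)=(1,c)$ and $(1,c-m)$. They are fixed pointwise. So (4.1.1) gives
\[
a_0+c-\ord_{D_+}B_0\ge m-k,\qquad a_0+m-c-\ord_{D_-}B_0\ge m-k. \tag{4.1.3}
\]
In particular $a_0\ge m-k-\lfloor m/2\rfloor$. We choose $S_0$ with $a_0$ minimal.

At a fixed point $p\in F_0$ we have $\operatorname{mult}_pB_0\le1$, since otherwise the elementary transformation at $p$ decreases $a_0$. At a non-fixed point $p\in F_0$ we have $(B_0\cdot F_0)_p\le1$ by symmetry, so $(S_0,F_0+B_0)$ is lc at $p$ by inversion of adjunction. In particular $(S_0,B_0)$ is canonical. Hence every vertical $D$ satisfies
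\[
a(D)\ge1+(a_0-1)\ord_Du. \tag{4.1.4}
\]
If $a_0\ge1$, it follows that $N=0$, that $H$ is Du Val, and that $X'$ is Gorenstein.

\begin{stm}{4.2}{Proposition.}
If $m=2k+1$ or $m=2k+2$, then $X'$ is Gorenstein. If $m=2k+2$, then $\Gamma$ is reduced.
\end{stm}

\begin{proof}
In both cases $a_0\ge1$. The components of $\Gamma\subset H$ have $a=1$, so $a_0=1$ by (4.1.4). If $m=2k+2$, then (4.1.3) shows that $c=k+1$ and that $B_0$ misses both fixed points. So $(S_0,F_0+B_0)$ is lc. This means that $a(D)\ge\ord_Du$ for all $D$. Thus every component of $\Gamma$ has multiplicity one.
\end{proof}

\begin{stm}{4.3}{Lemma \textmd{(cf.\ \cite[\S\S3, 5]{KSB88})}.}
Let $P\in X'$ have index $r\ge3$, and assume that $H$ is semi-log canonical at $P$. Then $(H,P)$ is either a quotient of index $r$ of a simple elliptic singularity, or
\[
(H,P)\simeq\{xy=z^{dr}\}/\muu_r(\alpha,-\alpha,1),\qquad \gcd(\alpha,r)=1,\quad 1\le d\le\infty,
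\]
where $z^\infty=0$.
\end{stm}

\begin{proof}
Let $H^\sharp=\{t=0\}$ be the preimage of $H$ in the index-one cover $X^\sharp$. Then $t$ is invariant, $H^\sharp$ is Gorenstein and semi-log canonical, and $H$ has index $r$. Quotients of cusps and of degenerate cusps have index at most two. So by \cite[4.21, 4.24]{KSB88}, $H^\sharp$ is simple elliptic, or smooth, or a double point in $\CC^3_{x,y,z}$.

The group $\muu_r$ acts on $X^\sharp$ freely outside the origin. This excludes the smooth case, where the $t$-axis would be fixed. In the last case it shows that the fixed subspace in $\CC^4$ of each nontrivial element is the $t$-axis, and that this axis is not contained in $X^\sharp$. So the equation is invariant, and the weights of $x,y,z$ have order $r$. Since $r\ge3$, the quadratic part of the equation of $H^\sharp$ contains no square. We may assume that it contains $xy$, and the equivariant splitting lemma gives the normal form.
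\end{proof}

For $d<\infty$ this singularity is $\frac1{dr^2}(1,dr\beta-1)$ with $\gcd(\beta,r)=1$. It has a divisor of log discrepancy $1/r$.

\begin{stm}{4.4}{Proposition.}
If $|G|$ is even, then $2K_{X'}$ is Cartier.
\end{stm}

\begin{proof}
The only involution in $G$ is $\tau=-1$. We use (4.1) with $(m,k)=(2,1)$, and we may assume that $0\le a_0<1$. By (4.1.3) we have $c=1$, and $B_0$ has multiplicity at most $a_0$ at the two fixed points of $F_0$. So all divisors centered at these points have $a\ge1$. At the other points of $F_0$ the pair $(S_0,F_0+B_0)$ is lc. We conclude:
\begin{itemize}
\item[$(*)$] the pair $(H^\nu,N+B)$ is lc, and $F_0$ is the only $\tau$-invariant vertical divisor with $a<1$.
\end{itemize}
As $H$ is Gorenstein in codimension one and $N$ is reduced, $H$ is semi-log canonical.

\parag{4.4.1}{Case $a_0>0$.}
The pair is klt, so $H$ is normal. The center of $F_0$ is a $\tau$-fixed point $P$, of some index $r\ge2$. Suppose that $r\ge3$. By (4.3) the minimal resolution of $P$ is a chain, and all its curves have $a<1$. By $(*)$, $\tau$ reverses the chain. Hence $(dr\beta-1)^2\equiv1\bmod dr^2$. This gives $r\mid2$, a contradiction.

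So $r=2$ and $a_0=\frac12$. Near a non-fixed point of $F_0$, the boundary is the average of the canonical boundary $B_0$ and the lc boundary $B_0+F_0$. Thus $a\ge\frac12$ for all vertical divisors. By (4.3) there is no point of index $\ge3$.

\parag{4.4.2}{Case $a_0=0$.}
Now $B_0$ misses the fixed points of $F_0$. Let $S$ be a common equivariant log resolution of $S_0$ and $H^\nu$. Let $\Theta$ be the sum of the curves on $S$ with $a=0$. By the connectedness theorem for $S\to S_0$ \cite[5.48]{KM98}, $\Theta$ is a connected tree containing $F_0$.

Let $\Delta$ be the restriction to $\Theta$ of the rest of the crepant boundary. On each component of $\Theta$ it is part of a different. So its coefficients have the form $1-1/l$, except at the points of $B\cap N$, where they equal $1/n$ \cite[Ch.~16]{Kol92}. On a component containing $j$ nodes of $\Theta$, the degree of $\Delta$ is $2-j$. Thus $\Theta$ is a chain, and $\Delta$ lies on its end components. The involution fixes no node of $\Theta$ and no point of $\Delta$. Therefore $\Delta=\Delta_1+\tau\Delta_1$, where the two supports are disjoint and $\Delta_1$ has degree one and lies on a single component.

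Call a point of $\Delta$ \emph{bad} if its coefficient exceeds $\frac12$. We claim that there are no bad points. If the component carrying $\Delta_1$ is exceptional over $H^\nu$, then the coefficients of $\Delta_1$ must be $\frac12,\frac12$. So if bad points exist, there are exactly two, $P_1$ and $\tau P_1$, and they lie on $N$. At $P_1$ the index of $K_{H^\nu}+N$ is at least three. So the image of $P_1$ is a non-normal point of $H$ of index $r\ge3$, and $d=\infty$ in (4.3). The two branches of $H$ at this point give two bad points, which must be $P_1$ and $\tau P_1$. Hence the pairs
\[
(\CC^2_{x,z},\{x=0\})/\muu_r(\alpha,1)\qquad\text{and}\qquad(\CC^2_{y,z},\{y=0\})/\muu_r(-\alpha,1)
\]
are isomorphic. Then $2\alpha\equiv0\bmod r$, a contradiction.

Contract all curves of the central fiber of $S$ which are not in $\Theta$. A divisor centered at a node of $\Theta$ has integral $a$. A divisor centered at any other point has $a\ge\frac12$, by the claim and precise inversion of adjunction \cite[1.4.5]{BCHM10}. This excludes $d<\infty$ in (4.3). The case $d=\infty$ and the simple elliptic case each produce a coefficient $1-1/r$ in $\Delta$, so they are excluded too.
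\end{proof}

\section{The case where $|G|$ is odd}

\parag{5.1}{Notation.}
Up to and including (5.4), let $G=\muu_p$ with $p$ an odd prime. By the equivariant minimal model program there is a $G$-equivariant projective crepant morphism $W\to X'$ with $W$ terminal. Since $X$ is canonical, no exceptional divisor is fixed pointwise. So $G$ acts on $W$ freely in codimension one, and $W/G$ is canonical.

Let $P\in W$ be a fixed point of index $r\ge1$, with index-one cover $W^\sharp$. Let $\tilde G$ be the group of all lifts of elements of $G$ to $W^\sharp$. Let $\omega\colon\tilde G\to\QQ/\ZZ$ be the weight of a generator of $\omega_{W^\sharp}$. It is injective on $\muu_r$, so $\tilde G$ is abelian of order $pr$.

Write $W^\sharp=\{\phi=0\}\subset\CC^4_{x,y,z,t}$, with $\phi$ and the coordinates semi-invariant. If $W^\sharp$ is smooth, we take $\phi=t$ invariant. Otherwise $\phi$ is an isolated double point. We use the same letters for weights, so that $\omega=x+y+z+t-\phi$ as functions on $\tilde G$. Let $\rho\in\muu_r$ be the element with $\omega(\rho)=1/r$. By the classification of terminal singularities \cite{Mor85}, \cite[\S6]{Rei87}, we may assume that
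\[
(x,y,z,t;\phi)(\rho)=\tfrac1r(a,-a,1,\delta;\delta),\qquad\gcd(a,r)=1, \tag{5.1.1}
\]
where $\delta=0$ or $(r,\delta)=(4,2)$. Put $\saw{s}=\{s\}-\frac12$ for $s\notin\ZZ$, and $\saw{s}=0$ for $s\in\ZZ$.

\begin{stm}{5.1.2}{Lemma.}
Evaluate all weights at an element $\gamma\in\tilde G$ with $\omega(\gamma)\ne0$.
\begin{enumerate}
\item The origin is an isolated fixed point of $\gamma$ on $W^\sharp$. At most one coordinate has weight zero, and there is one if and only if $\phi$ has weight zero.
\item $\saw x+\saw y+\saw z+\saw t-\saw\phi=\saw\omega$.
\item The number
\[
\nu(\gamma)=\frac{(1-\ee(\omega))(1-\ee(\phi))}{(1-\ee(x))(1-\ee(y))(1-\ee(z))(1-\ee(t))}
\]
is real and positive. If a coordinate has weight zero, the ratio of the two vanishing factors is read as the order of $\phi$ on the corresponding axis.
\end{enumerate}
\end{stm}

\begin{proof}
A canonical threefold is Gorenstein in codimension two, so $\gamma$ fixes no curve. Hence at most one coordinate has weight zero. In that case $\phi$ contains a power of this coordinate, so $\phi$ has weight zero.

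Apply (2.2.1) to $\gamma$ and $\gamma^{-1}$, with weights taken in $(0,1]$. Let $\Sigma$ be the sum of the fractional parts of the four coordinate weights. If $\phi$ has weight zero and no coordinate does, we get $\Sigma-1\ge1$ and $4-\Sigma-1\ge1$. Then $\omega=0$, which is excluded. In the remaining cases we get $1\le\Sigma-\{\phi\}\le2$. Hence $\Sigma-\{\phi\}=1+\{\omega\}$, which is (2). Now (3) follows from $1-\ee(s)=-2i\sin(\pi s)e^{\pi is}$.
\end{proof}

We set
\[
\sigma_P=\frac1r\sum_{\gamma\notin\muu_r,\ \omega(\gamma)\ne0}\nu(\gamma)\ \ge0 .
\]
We shall use the identity $\sum_{j=1}^{n-1}|1-\ee(j/n)|^{-2}=(n^2-1)/12$.

\begin{stm}{5.2}{Proposition.}
$\sum_{P}\sigma_P\le(p^2-1)/6$, where $P$ runs over the fixed points of $W$.
\end{stm}

\begin{proof}
Fix $1\ne g\in G$, and let $\alpha,\beta$ be its eigenvalues on $u,v$. The derived direct image of $\OO_W$ on $Z'$ is $\OO_{Z'}$. By duality, that of $\omega_W$ is $\omega_{Z'}[-1]$. So the trace of $g$ on the fiber at $0$ of the direct image of $[\OO_W]-[\omega_W]$ is $1+\alpha\beta$.

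Let $\mathcal W$ be the stack with local charts $[W^\sharp/\muu_r]$. Using generators of $\bigoplus_{n\ge0}\OO_W(nK_W)$, embed it equivariantly in $\mathcal P\times Z'$, where $\mathcal P$ is a weighted projective bundle over a projective space. Then $\mathcal P$ is a smooth proper stack, and $\omega_{\mathcal W}$ is the restriction of an equivariant line bundle $L$.

Apply the Lefschetz--Riemann--Roch formula for orbifolds \cite{Kaw79,Toe99} to the restriction of $[\OO_{\mathcal W}](1-[L])$ to $\mathcal P\times\{0\}$. It gives
\[
\frac{1+\alpha\beta}{(1-\alpha)(1-\beta)}=\sum_{(M,\gamma)}\int_M
\frac{\operatorname{ch}_\gamma(\OO_{\mathcal W}|_M)\,\bigl(1-\operatorname{ch}_\gamma L\bigr)\operatorname{td}M}{\operatorname{ch}_\gamma(\lambda_{-1}N_M^*)} .
\]
Here $M$ runs over the components of the fixed stack of $g$ in $\mathcal P\times Z'$, and $\gamma$ is the corresponding local lift of $g$. The class $\operatorname{ch}_\gamma(\OO_{\mathcal W}|_M)$ is supported on $M\cap\mathcal W$, which has dimension at most one. The leading coefficients of its quotient by the denominator are local traces, independent of the embedding. We compute them from the Koszul complex of $\phi$ in $\CC^4$.

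If $\gamma$ acts nontrivially on $L$, then $M\cap\mathcal W$ is finite by (5.1.2). Each of its points contributes $\nu(\gamma)/r$.

If $\gamma$ acts trivially on $L$, then $1-\operatorname{ch}_\gamma L=-c_1(L)-\cdots$, and only the curves $\Lambda\subset M\cap\mathcal W$ contribute. At a general point of $\Lambda$ the threefold $W$ is smooth, and the normal eigenvalues are $\zeta,\zeta^{-1}$ with $\zeta\ne1$. So $\Lambda$ contributes $(-K_W\cdot\Lambda)/|1-\zeta|^2\ge0$.

The left side is at most $|1-\alpha|^{-2}+|1-\beta|^{-2}$. Summing over $g\ne1$ gives the result.
\end{proof}

\begin{stm}{5.3}{Lemma.}
If $\omega$ is injective on $\tilde G$, then $\sigma_P\ge r(p^2-1)/12$. In all cases, if $r\ge3$, then $\sigma_P>(p^2-1)/6$. Consequently every fixed point of $W$ has index at most two.
\end{stm}

\begin{proof}
Assume that $\omega$ is injective. The inertia group of a crepant divisor over $W^\sharp/\tilde G$ lies in $\ker\omega$. So such a divisor would come from a crepant divisor over the terminal germ $W^\sharp$. Hence $W^\sharp/\tilde G$ is terminal of index $pr\ne4$, and (5.1.1) applies to $\tilde G$ with $\delta=0$. Thus $\nu\ge|1-\ee(x)|^{-2}$, where $x$ is injective on $\tilde G$. This gives $r\sigma_P\ge(p^2r^2-r^2)/12$.

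It remains to treat the case $r\ge3$ and $\tilde G=\muu_r\times\langle g\rangle$, where $g$ has order $p$ and $\omega(g)=0$. Let $b_x/p,\dots,b_\phi/p$ be the weights for $g$, with $b_\bullet\in\ZZ/p$. We use the following fact twice.
\begin{itemize}
\item[$(\dagger)$] If $1\le N<n/2$ and multiplication by $c$ permutes $\{1,\dots,N\}\subset\ZZ/n$, then $c=1$.
\end{itemize}
Indeed, we may take $1\le c\le N$. If $c\ge2$, the first of $c,2c,\dots,Nc$ exceeding $N$ is at most $2N<n$.

\parag{5.3.1}{}
Put $E(s)=p\saw s-\saw{ps}$. This function is odd and is nondecreasing on $(0,1)$. It satisfies $E(0)=E(\frac12)=0$ and $E(1/r)<0$. Sum (5.1.2)(2) over $\gamma=\rho^ig^j$ for $j\in\ZZ/p$, and subtract $p$ times the identity for $j=0$. Since $\sum_j\saw{s+j/p}=\saw{ps}$, we get
\[
\sum_{\xi\in\{x,y,z\},\ b_\xi\ne0}E\bigl(i\,\xi(\rho)\bigr)=0\qquad\text{for all } i\not\equiv0\bmod r .
\]
The sum is not empty, because $g$ fixes no divisor. It cannot have one or three terms, by (5.1.1) and $E(1/r)\ne0$. So it has two terms. Apply $(\dagger)$ to the set of $i$ with $E(i/r)=E(1/r)$. It shows that these two coordinates have opposite weights for $\rho$. After renaming the coordinates, (5.1.1) still holds, and $b_x\ne0$, $b_y\ne0$, $b_z=0$. Thus $z=\omega$ and $\phi=x+y+t$ as weights.

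\parag{5.3.2}{}
We claim that $b_x+b_y=0$, that is, $b_\phi=b_t$. Suppose not. Then $W^\sharp$ is singular.

First let $b_\phi=0$. If $\delta=0$, the quadratic part of $\phi$ can only involve $xy$, $xz$, $yz$, $t^2$, and none of these is $g$-invariant. If $\delta=2$, the element $\rho^2g$ contradicts (5.1.2)(1).

So $b_\phi\ne0$, and the $z$-axis lies in $W^\sharp$. As the singularity is isolated, $\phi$ contains a monomial $z^nx$, $z^ny$ or $z^nt$. The last is excluded by $b_\phi\ne b_t$. By symmetry we may assume that $b_\phi=b_y$, and then $b_x=-b_t$. Choose $g$ so that $b_t=1$, and put $c=b_\phi$.

Choose $i$ with $ai\equiv\lfloor r/2\rfloor\bmod r$, and put $s=\lfloor r/2\rfloor/r\in[\frac13,\frac12]$. For $0<j<p$, the weights of $(x,y,t;\phi)$ at $\rho^ig^j$ are
\[
(s-j/p,\ \ cj/p-s,\ \ j/p;\ \ cj/p).
\]
They are nonzero by (5.1.2)(1). Identity (5.1.2)(2) now says that $j/p<s$ if and only if $\{cj/p\}<s$. By $(\dagger)$ we have $c=1$, a contradiction.

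\parag{5.3.3}{}
We have shown that $y=-x$, $z=\omega$ and $t=\phi$ as weights. So $\nu\ge|1-\ee(x)|^{-2}$. By (5.1.2)(1) the kernel of $x$ lies in $\ker\omega=\langle g\rangle$, so it is trivial. Therefore
\[
\sigma_P\ge\frac{(p^2r^2-1)-(p^2-1)-(r^2-1)}{12r}=\frac{p^2-1}{12}\Bigl(r-\frac1r\Bigr)>\frac{p^2-1}6 .
\]
The last assertion of the lemma follows from (5.2).
\end{proof}

\begin{stm}{5.4}{Proposition.}
Suppose that $G=\muu_p$ fixes a point $Q\in X'$ of index $r\ge3$. Then $p=r=3$. Moreover, this cannot happen if the original group of {\rm(2.1)} contains a subgroup $\muu_9\supset G$.
\end{stm}

\begin{proof}
Let $(U,Q^\sharp)$ be the index-one cover of $(X',Q)$. Define $\tilde G$, $\omega$ and $\rho$ for it as in (5.1). Let $\tilde W$ be the normalization of $W\times_{X'}U$. As $W\to X'$ is crepant, $\tilde W$ is at each point the index-one cover of $W$.

Every cyclic subgroup of $\tilde G$ has a fixed point on $\tilde W$ over $Q^\sharp$. To see this, take an equivariant resolution of $U$ dominating $\tilde W$, on which the reduced fiber $F$ over $Q^\sharp$ is a simple normal crossing divisor. The map $H^i(F,\CC)\to H^i(\OO_F)$ is surjective. For $i>0$ it is zero, because $U$ has rational singularities. So the Lefschetz number of $\OO_F$ is one, and there is a fixed point by \cite{BFQ79}.

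By (5.3), the whole group $\tilde G$ has no fixed point on $\tilde W$. So it is not cyclic. Hence $p\mid r$ and $\tilde G=\muu_r\times\langle g\rangle$ with $\omega(g)=0$. For $0<j<p$, the subgroup $\langle\rho g^j\rangle$ has index $p$, so it is the stabilizer of some point $\tilde P_j\in\tilde W$. The images $P_j\in W$ are distinct $G$-fixed points of index $r/p$, and $\omega$ is injective at each of them. By (5.2) and (5.3), $(p-1)r/p\le2$. Thus $p=r=3$, and $P_1,P_2$ are the only points with $\sigma_P>0$.

Suppose that $\muu_9\supset G$ acts, and choose $W$ equivariant for it. Then $\muu_9$ fixes $P_1$, $P_2$ and $Q$. Its lifts to $U$ form an abelian group of order $27$. In this group the stabilizer of $\tilde P_j$ maps isomorphically onto $\muu_9$, so $\rho g^j$ is a cube. Hence all elements of $\tilde G\simeq(\ZZ/3)^2$ are cubes. This is impossible in an abelian group of order $27$.
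\end{proof}

\begin{stm}{5.5}{Proposition.}
If $G=\muu_9$, or $G=\muu_p$ with $p\ge5$ prime, then $2K_{X'}$ is Cartier.
\end{stm}

\begin{proof}
Let $G_1\subset G$ be the subgroup of prime order. By (5.4), its fixed points on $X'$ have index at most two. Let $T\subset C'$ be the union of these points and of the $G_1$-invariant components. As $C'$ is a tree, $T$ is nonempty and connected. By (2.4), all points of $T$ have index at most two.

Suppose that $T\ne C'$. The closure $B$ of a connected component of $C'\setminus T$ meets $T$ in one point, and just one component of $B$ passes through that point. So $G_1$ does not preserve $B$, and $B$ has $|G|$ distinct translates. Hence $-K_{X'}\cdot\Gamma_B\le2/|G|<\frac12$. This contradicts (2.3).
\end{proof}

\parag{5.6}{Proof of Theorem (1.2).}
If $|G|$ is even, apply (4.4). If $|G|$ is odd, then $G$ is cyclic, and (5.5) applies to a subgroup unless $|G|=3$. For the base $\frac13(1,1)$ apply (4.2). Thus $2K_{X'}$ is Cartier unless the base is of type $A_2$, and (3.1) gives the equations. The example over $A_2$ is constructed in Section~7. \qed

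\section{The case where the base is not of type $A$}

\begin{stm}{6.1}{Lemma.}
The $\frac12$-lc surface singularities which are not Du Val are $L_m$, $K_n$ and $M_n$.
\end{stm}

\begin{proof}
This is a standard computation on the minimal resolution. For $L_m$ the least log discrepancy is $\frac{m+1}{2m}$. For $K_n$ all log discrepancies equal $\frac12$. For $M_n$ they equal $\frac12$ on the chain and $\frac34$ on the two extra curves.

For a non-Du Val point, log discrepancies strictly decrease when the graph is enlarged or some $b_i$ is increased (see \cite[Ch.~3]{Kol92}). So any other $\frac12$-lc graph does not arise from $K_n$ or $M_n$ by these operations. It therefore has a single $(-3)$-curve and otherwise only $(-2)$-curves. The $(-3)$-curve is an end, and there is no fork. This is $L_m$.
\end{proof}

\parag{6.2}{Bases which are not Du Val.}
By \cite[Th.~1.4]{HJL22} the base of a canonical conic bundle is $\frac12$-lc, so (6.1) applies. We have $L_{2k+1}=\frac1{2k+1}(1,k)$, and $K_n=\frac1{2k+2}(1,k)$ with $k=2n-1$.

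For $M_n$ we use the presentation of $G$ by loops around the exceptional curves \cite{Mum61}. The age of each loop is the log discrepancy of its curve. The loops $g_1,g_2$ around the two extra curves generate $G$, and $g_1^2=g_2^2=h$ is the scalar of type $\frac14(1,1)$. For $n=1$, $g_1$ alone generates $G$. For $n\ge2$, the loop $g_3=(g_1g_2)^{-1}h^2$ has age $\frac12$.

By (4.2) and (3.1), $X'$ is a family of plane conics, and $\Gamma$ is reduced for $K_n$ and $M_n$. Split the quadratic form equivariantly, according to its rank at the origin. Then $X'$ is one of
\[
\PP^1\times Z',\qquad\{y_1y_2=\psi y_3^2\},\qquad\{y_1^2=ay_2^2+by_2y_3+cy_3^2\},
\]
where $\psi,a,b,c\in\mm$. Let $g\in G$ have age $A<1$ on $Z'$, with $g\ne1$. Below, all weights are taken in $[0,1)$.

\parag{6.2.1}{Case: $\Gamma$ is smooth.}
By (2.2.1), the weight of $g$ on $\PP^1$ lies in $[1-A,A]$. For $L_m$ and $K_n$, take the generator $\frac1m(1,k)$. The weight must be $\pm A$, so $G$ acts on $\PP^1$ by $\det^{\pm1}$. This is (1.3.1) with $b=1$, $c=0$, or (1.3.2).

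For $M_n$, the element $h$ acts by $x\mapsto-x$, so $g_1$ and $g_2$ act by $x\mapsto\pm ix$. If $n\ge2$ the two signs agree, because $g_3$ acts nontrivially. Again we get (1.3.2).

\parag{6.2.2}{Case: $\Gamma$ is a pair of lines.}
Suppose that $g$ preserves each line. Let $w_i$ be the weight of $y_i/y_3$. Inequality (2.2.1) at $(1:0:0)$ and $(0:1:0)$ gives $0<w_i\le A$. At the node it gives $w(\psi)<w_1+w_2$. These two numbers are congruent modulo $\ZZ$, so
\[
0<w(\psi)\le w_1+w_2-1\le2A-1 .
\]
Thus elements of age $\frac12$ interchange the lines. This excludes $M_n$, where $h$ is a square, and it gives (1.3.3) for $K_n$.

For $L_m$ the group has odd order and preserves each line. We get $w(\psi)=1/m$ and $w_1=w_2$. So we may take $\psi=u$ and diagonalize $y_1y_2$. This gives (1.3.1) with $b=0$, $c=1$.

\parag{6.2.3}{Case: $\Gamma$ is a double line.}
Here $g=\frac1m(1,k)$ with $m=2k+1$. We multiply all weights by $m$. It suffices to show that $w(a)=1$ after an equivariant linear change of $y_2,y_3$. Indeed, $a$ can then be taken as the coordinate $u$, and we are in case (1.3.1).

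Let $\alpha,\beta$ be the weights of $y_1/y_3$ and $y_2/y_3$. Interchanging $y_2$ and $y_3$ if necessary, we may assume that $\alpha\ge\beta$. Let $\phi$ be the local equation at $(0:0:1)$. Inequality (2.2.1) reads $\alpha+\beta-w(\phi)\ge k$, and $w(\phi)\equiv2\alpha\bmod m$. Hence
\[
w(\phi)=2\alpha-m,\qquad\alpha\ge k+1,\qquad\alpha-\beta\le k+1 .
\]
If $\alpha=k+1$, then $w(\phi)=1$. So either $w(c)=1$, or $\beta=0$ and one of $w(a),w(b)$ equals one. In both cases we are done.

Let $\alpha>k+1$, so that $\beta>0$. At $(0:1:0)$ the weights are $\alpha-\beta$ and $m-\beta$. If the local equation there had order $2(\alpha-\beta)$, then (2.2.1) would give $m-\alpha\ge k$, which is false. So its order is $2(\alpha-\beta)-m\le1$. This forces $w(a)=1$.

\parag{6.3}{Bases of type $E$.}
Now $\tau=-1$ lies in $[G,G]$. The linear forms and the quadratic forms in $u,v$ are irreducible representations of $G$.

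Suppose that (1.2.2) holds. By (3.1.1), the lowest order terms of $h_1,h_2$ span an invariant space of linear or of quadratic forms. Its dimension is at most two, so it is the space of all linear forms. As $\tau$ fixes $y_4$, it changes the signs of $q_1$ and $q_2$. One of the two eigenspaces of $\tau$ on $\langle y_1,y_2,y_3\rangle$ is then a line, and its generator divides both $q_i$. This is a contradiction.

Suppose that $X'=\{y_1^2=q_0(y_2,y_3)\}$, where $q_0$ has coefficients in $\mm$. We may assume that $y_1$ is invariant. Then $\tau$ acts on $V=\langle y_2,y_3\rangle$ with determinant one, hence by $\pm1$. So the coefficients of $q_0$ are even. We apply (2.2.1) to $\tau$ in the coordinates $(y_1/y_3,y_2/y_3,u,v)$.

If $\tau=-1$ on $V$, the weights $(\frac12,0,\frac12,\frac12)$ give a contradiction. If $\tau=1$ on $V$, then $V$ is a two-dimensional representation of $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$. So a quaternion subgroup $Q_8\subset G$ acts trivially on $V$. As $Q_8$ has no invariant of degree two, the coefficients of $q_0$ lie in $\mm^4$. Now the weights $(1,0,\frac12,\frac12)$ give a contradiction. Thus (1.3.4) holds.

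\parag{6.4}{The converse in Theorem (1.3).}
In all four cases $X'$ has only cDV singularities. This is clear when $\Gamma$ is reduced. In (1.3.1) with $b,c\in\mm$, the threefold $X'$ is a double cover of $\PP^1\times Z'$ with reduced branch divisor. At each point of the central fiber this divisor has multiplicity at most two, or has multiplicity three and a tangent cone which is not a triple plane. So $X'$ is cDV. Hence $X$ is klt, and it is canonical wherever $K_X$ is Cartier.

In (1.3.1), the $3$-form with divisor $-\{y_3=0\}$ is invariant. So $K_X$ is Cartier along $C$, except at the image of $(0:1:0)$. That point is $\frac1m(-1,1,l)$, which is canonical.

In (1.3.2), an element of age $A<1$ has $A\ge\frac12$. Its ages at its two fixed points on $X'$ are $2A$ and $1$. So $X$ is canonical by the Reid--Tai criterion.

In (1.3.3), a generator of $\omega_{X'}$ at the node of $\Gamma$ is invariant. At the other points of $\Gamma$ the morphism $f'$ is smooth and the stabilizers lie in $SL_2(\CC)$. So $X$ is canonical.

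Finally, let $G\subset SL_2(\CC)$ be arbitrary and let $\Gamma$ be a reduced conic. Inertia groups of divisors are cyclic, so we may assume that $G$ is cyclic and diagonal. The pair $(X',\{uv=0\})$ is lc by inversion of adjunction, and $uv$ is invariant. Hence every divisor over $X$ centered in $C$ has log discrepancy at least one. This covers (1.3.4) and completes the proof of Theorem (1.3). \qed

\parag{6.5}{Proof of Theorem (1.4).}
Part (1) follows from (6.1), (1.3), \cite[Th.~1.4]{HJL22} and the products $Z\times\PP^1$ with $Z$ Du Val.

Assume that $X$ has isolated singularities. Then the stabilizer of each component of $C'$ acts faithfully on it. This excludes (1.3.2), and hence $M_n$. A finite subgroup of $PGL_2(\CC)$ with at most one involution is cyclic, so these stabilizers are cyclic. This excludes (1.3.4), since a group of type $E$ has no cyclic subgroup of index at most two.

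The remaining types occur with isolated singularities:
\begin{itemize}
\item[$A$:] the toroidal germs of \cite[(1.1.1)]{MP08a};
\item[$D$:] $X'=\{y_1y_2=uvy_3^2\}$, where the binary dihedral group fixes $y_3$ and acts on $(y_1,y_2)$ and on $(u,v)$ by the same monomial matrices; the quotient is canonical by (6.4);
\item[$L$:] case (1.3.1) with $b=1$, $c=0$, $l=-2$;
\item[$K$:] case (1.3.3) with $\psi=u^2+v^{4n-2}$ and $\lambda=\varepsilon^2$. \qed
\end{itemize}

\begin{stm}{6.5.1}{Proposition.}
If $X$ has isolated singularities and $(Z,o)$ is of type $D$, then $X'=\{y_1y_2=\psi y_3^2\}$ with $\psi\in\mm$, and $G$ interchanges the two lines of $\Gamma$.
\end{stm}

\begin{proof}
As $G$ is not cyclic, it preserves no component of $C'$. So it suffices to exclude (1.2.2). There the components correspond to the points of the scheme $\Lambda=\{q_1=q_2=0\}\subset\PP^2$, which has length four.

Suppose that $\tau$ acts trivially on $\PP^2$. Then $\tau y_4=-y_4$ by faithfulness. The weights $(\frac14,\frac14,\frac14,\frac12,\frac12)$ in the chart $y_4=1$ contradict (2.2.1). So the fixed locus of $\tau$ in $\PP^2$ consists of a $G$-invariant line $y_3=0$ and a $G$-fixed point. The latter is not in $\Lambda$.

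Suppose that $\Lambda$ has a point off this line. Its stabilizer has odd order, so $\Lambda$ is one orbit of four points. Then $|G|/4$ is odd and the stabilizer is $[G,G]\ne1$. This group fixes four points in general position, and it fixes the semi-invariants $y_3$ and $y_4$. So it acts trivially on $C'$, a contradiction.

Thus $\Lambda$ is supported at two points of the line, which are interchanged by $G$. Being $\tau$-invariant, it is given by $y_1y_2=y_3^2=0$. Both equations are semi-invariant, and again $\tau y_4=-y_4$. So $h_1,h_2$ are odd semi-invariants of $G$. They then have order at least three, contrary to (3.1.1).
\end{proof}

\parag{6.5.2}{Remark.}
None of the germs in (1.3.1), (1.3.3) and (6.5.1) is terminal. In the first two cases $G$ fixes a point whose image in $X$ is Gorenstein: a point with $y_2=0$, and the node, respectively. In the last case the non-cyclic group $G$ fixes the node. But the local fundamental group of a terminal threefold point is cyclic, of order equal to the index. Hence the base of a terminal conic bundle has only singularities of type $A$.

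\section{An example over $A_2$}

\parag{7.1}{Construction.}
Choose linear forms $\ell_1,\ell_2,\ell_3$ spanning the linear functions on $\CC^2$, and $\xi_1,\xi_2,\xi_3$ spanning $H^0(\OO_{\PP^1}(1))$, with $\sum\ell_i=0$ and $\sum\xi_i=0$. Let $G=\muu_3$ permute both triples cyclically. Then $\CC^2/G$ is of type $A_2$. Below, $\{i,j,k\}=\{1,2,3\}$.

On $Y=\PP^1\times\CC^2$ put
\[
\textstyle B=\frac23\sum\{\xi_i=0\}+\frac13\sum\{\ell_i=0\}.
\]
The pair $(Y,B)$ is klt and $K_Y+B\sim_\QQ0$. Let $Y_1\to Y$ be the blowup of the three disjoint nodal curves $\xi_i=\ell_j\ell_k=0$. The fibers of $Y_1\to\CC^2$ are curves. As $B$ has multiplicity one along the centers, its proper transform is the crepant boundary. So $Y_1$ is of Fano type over $\CC^2$.

Let $X'$ be the relative anticanonical model of $Y_1$, which exists by \cite{BCHM10}. The map $Y_1\dashrightarrow X'$ extracts no divisor, so the fibers of $X'\to\CC^2$ are curves. Over $\CC^2\setminus\{0\}$, the sections $z_i=\ell_j\ell_k\xi_j\xi_k$ generate $-K_{Y_1}$ and form a basis of its direct image. There they identify $X'$ with the family of reduced conics
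\[
\ell_2\ell_3\,z_2z_3+\ell_1\ell_3\,z_1z_3+\ell_1\ell_2\,z_1z_2=0. \tag{7.1.1}
\]

\begin{stm}{7.2}{Proposition.}
The morphism $X=X'/G\to\CC^2/G$ is a canonical conic bundle, and $2K_{X'}$ is not Cartier.
\end{stm}

\begin{proof}
By (7.1.1), $X$ has only cDV points outside the central fiber. Let $\tilde Y\to Y$ be the blowup of $\PP^1\times\{0\}$. The crepant boundary $\tilde B$ is again the proper transform of $B$. It has simple normal crossings, and two components which meet have coefficients $\frac23$ and $\frac13$. So $(\tilde Y,\tilde B)$ is canonical \cite[2.31]{KM98}.

The group $G$ has four fixed points on $\tilde Y$, and none lies on $\tilde B$. Their images are of type $\frac13(1,1,1)$ or $\frac13(1,1,2)$. Hence every divisor over $o$ has log discrepancy at least one for $(\tilde Y,\tilde B)/G$. The same holds for the crepant equivalent pair on $X$, whose boundary is effective. Thus $X$ is canonical.

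Consider the kernel of $\operatorname{Sym}^2R_1\to R_2$, in the notation of (3.1). It is generated by one quadratic form, and we look at the ideal of its coefficients. In case (1.2.1) this is the unit ideal. In case (1.2.2) the generator is $h_2(q_1-\psi_1)-h_1(q_2-\psi_2)$, so the ideal is $(h_1,h_2)$. For (7.1.1) the ideal is $\mm^2$, which needs three generators. By (3.1), $2K_{X'}$ is not Cartier.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[BFQ79]{BFQ79}
Baum, P., Fulton, W. and Quart, G., Lefschetz--Riemann--Roch and coherent sheaves on singular varieties, \textit{Acta Math.}, \textbf{143} (1979), 193--211.

\bibitem[BCHM10]{BCHM10}
Birkar, C., Cascini, P., Hacon, C. and McKernan, J., Existence of minimal models for varieties of log general type, \textit{J. Amer. Math. Soc.}, \textbf{23} (2010), 405--468.

\bibitem[Che22]{Che22}
Chen, B., Optimal bound for singularities on Fano type fibrations of relative dimension one, preprint, 2022.

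\bibitem[HJL22]{HJL22}
Han, J., Jiang, C. and Luo, Y., Shokurov's conjecture on conic bundles with canonical singularities, \textit{Forum Math. Sigma}, \textbf{10} (2022); arXiv:2104.15072.

\bibitem[Kaw79]{Kaw79}
Kawasaki, T., The Riemann--Roch theorem for complex $V$-manifolds, \textit{Osaka J. Math.}, \textbf{16} (1979), 151--159.

\bibitem[KM98]{KM98}
Koll\'ar, J. and Mori, S., \textit{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kol92]{Kol92}
Koll\'ar, J. et al., \textit{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[KSB88]{KSB88}
Koll\'ar, J. and Shepherd-Barron, N. I., Threefolds and deformations of surface singularities, \textit{Invent. Math.}, \textbf{91} (1988), 299--338.

\bibitem[Mor85]{Mor85}
Mori, S., On $3$-dimensional terminal singularities, \textit{Nagoya Math. J.}, \textbf{98} (1985), 43--66.

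\bibitem[Mor88]{Mor88}
Mori, S., Flip theorem and the existence of minimal models for $3$-folds, \textit{J. Amer. Math. Soc.}, \textbf{1} (1988), 117--253.

\bibitem[MP08a]{MP08a}
Mori, S. and Prokhorov, Yu., On $\QQ$-conic bundles, \textit{Publ. Res. Inst. Math. Sci.}, \textbf{44} (2008), 315--369.

\bibitem[MP08b]{MP08b}
Mori, S. and Prokhorov, Yu., On $\QQ$-conic bundles, II, \textit{Publ. Res. Inst. Math. Sci.}, \textbf{44} (2008), 955--971.

\bibitem[Mum61]{Mum61}
Mumford, D., The topology of normal singularities of an algebraic surface and a criterion for simplicity, \textit{Publ. Math. IH\'ES}, \textbf{9} (1961), 5--22.

\bibitem[Pro10]{Pro10}
Prokhorov, Yu., $\QQ$-Fano threefolds of large Fano index, I, \textit{Doc. Math.}, \textbf{15} (2010), 843--872.

\bibitem[Rei87]{Rei87}
Reid, M., Young person's guide to canonical singularities, \textit{Proc. Sympos. Pure Math.}, \textbf{46} (1987), 345--414.

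\bibitem[To\"e99]{Toe99}
To\"en, B., Th\'eor\`emes de Riemann--Roch pour les champs de Deligne--Mumford, \textit{$K$-Theory}, \textbf{18} (1999), 33--76.

\end{thebibliography}
\end{document}
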